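# Highly connected digraphs that cannot be split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn, Osthus and Townsend asked whether every digraph of sufficiently large strong connectivity can be partitioned into $t$ strongly $k$-connected subdigraphs. We show that the answer is no for every $k\ge1$ and $t\ge2$. There are Eulerian digraphs of arbitrarily large connectivity in which every nontrivial partition leaves a source or a sink in some part. We also settle the version in which the subdigraphs need only be disjoint, and we give quantitative bounds in terms of the number of vertices.

## 1. Introduction

Digraphs are finite and nonempty, with no loops or parallel arcs. Paths and cycles are directed. A digraph is *$k$-strong* if it has more than $k$ vertices and remains strongly connected after the deletion of any set of fewer than $k$ vertices. The *minimum semidegree* $\delta^0(D)$ is the minimum of all in-degrees and out-degrees of $D$. A $k$-strong digraph has $\delta^0\ge k$.

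Hajnal [8] and Thomassen [14] proved that every sufficiently highly connected graph can be partitioned into two $k$-connected subgraphs. Kühn, Osthus and Townsend asked for the directed analogue.

**Question** ([9, Question 1.4]). Is there, for all $k$ and $t$, an integer $f(k,t)$ such that the vertex set of every $f(k,t)$-strong digraph can be partitioned into $t$ sets, each inducing a $k$-strong subdigraph?

### Previous results

The known positive answers concern very dense digraphs.

- Kühn, Osthus and Townsend [9] proved the statement for tournaments, solving a 1982 problem of Thomassen.
- Girão and Letzter [6] showed that connectivity $O(kt)$ suffices for tournaments.
- Qi, Yan and Zhou [12] proved a version with $t=2$ for digraphs in which each vertex has a bounded number of non-neighbours.

For general digraphs, the case $t=2$ was listed as open in October 2026 by Zhou, Yan and Gao [17, Problem 4.1].

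The question can be weakened by asking only for large semidegree in each part, or by asking only for disjoint subdigraphs that need not cover all vertices. Thomassen [15] proved that large minimum out-degree forces $t$ disjoint cycles, which gives the disjoint version for $k=1$. Lichiardopol [10] found disjoint subtournaments of prescribed semidegree in tournaments of large semidegree.

### New results

**Theorem 1.** For every $d\ge1$ there is a $d$-strong digraph $D$ with the following property. In every partition of $V(D)$ into two or more nonempty parts, some vertex has no in-neighbour or no out-neighbour in its own part. Moreover, $D$ is Eulerian and bipartite, and has no cycle of length at most $4d$.

Thus $f(k,t)$ exists for no $k\ge1$ and $t\ge2$. In these digraphs, deleting the vertices of any cycle destroys strong connectivity. By contrast, every $(k+3)$-connected graph has a cycle whose deletion leaves a $k$-connected graph [13].

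The next theorem shows that the disjoint version holds only in the case covered by Thomassen's theorem.

**Theorem 2.** For every $d\ge1$ there is a $d$-strong digraph in which every cycle meets every subdigraph of minimum semidegree at least $2$. Moreover, any $d$ subdigraphs of minimum semidegree at least $2$ have a common vertex.

Together with [15], these theorems give a complete classification.

**Corollary 3.** Let $t\ge2$ and $k_1,\dots,k_t\ge1$.

1. No constant lower bound on the connectivity guarantees a partition into $t$ parts in which the $i$th part is $k_i$-strong.
2. Some constant lower bound on the connectivity guarantees $t$ disjoint subdigraphs, the $i$th being $k_i$-strong, if and only if $k_1=\dots=k_t=1$.

Both statements remain true if connectivity is replaced by minimum semidegree in the hypothesis, in the conclusion, or in both.

Any sufficient bound must therefore grow with the number of vertices. Let $c_{k,t}(n)$ be the least $d$ such that every $d$-strong digraph on at most $n$ vertices has a partition into $t$ parts that are $k$-strong. Define $s_{k,t}(n)$ in the same way, with "$\delta^0\ge d$" and "$\delta^0\ge k$" in place of "$d$-strong" and "$k$-strong". These two functions behave very differently.

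**Theorem 4.** For fixed $k,t\ge2$,
$$s_{k,t}(n)=\frac{\log n}{\log\frac{t}{t-1}}+O(\log\log n).$$

**Theorem 5.** For every $d\ge1$ there is a $d$-strong digraph on $5d^2+2d$ vertices with no partition into two or more $2$-strong parts. For fixed $k,t\ge2$,
$$\Omega(n^{1/2})\le c_{k,t}(n)\le O\big(n^{2/3}(\log n)^{1/3}\big).$$

### Method

Our starting point is the forcing method that Bang-Jensen, Bessy, Havet and Yeo [3] use for out-degree reducing partitions. Their forcing gadgets are built on Thomassen's digraphs [16], in which every $2$-colouring makes some out-neighbourhood monochromatic. That neighbourhood then dictates the colours of other vertices. Their "connectors" raise degrees and make the digraph strong without changing whether a partition exists.

We apply forcing on both sides of a vertex: if its in-neighbourhood lies in one part and its out-neighbourhood in another, then it fits in no part. The difficulty is the step corresponding to the connectors. Making the forcing vertices highly connected creates new cycles, and a small part made of such cycles could escape the forcing. We prevent this by routing all connections along a digraph of large girth in which every small set has a common in-neighbour. Such digraphs were constructed by Anbalagan, Huang, Lovett, Norin, Vetta and Wu [2] from a theorem of Haight [7].

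We write $S\Rightarrow T$ if all arcs from $S$ to $T$ are present. Logarithms are natural unless a base is shown.

## 2. The base digraph

For $Y\subseteq\mathbb Z_q$, let $jY$ be the set of sums of $j$ elements of $Y$, with repetition allowed. We use the following form of Haight's theorem.

**Theorem H** ([7]; see [2, Corollary 4.2]). For every positive integer $h$ there are $q$ and $Y\subseteq\mathbb Z_q$ with $Y-Y=\mathbb Z_q$ and $0\notin hY$.

The next lemma is essentially [2, Theorems 4.3 and 4.4]. We include the proof because we need some extra properties.

**Lemma 6.** For every $r\ge2$ there is a strongly connected, vertex-transitive digraph $G$ with more than $r$ vertices such that:

1. $G$ has no closed walk of length between $1$ and $r$;
2. every set of at most $r$ vertices has a common in-neighbour and a common out-neighbour.

*Proof.* Apply Theorem H with $h=(r^2)!$. Every $j$ with $1\le j\le r^2$ divides $h$, so $0\notin jY$ for these $j$. Let $G$ have vertex set $\mathbb Z_q$, with an arc from $x$ to $x'$ whenever
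$$x'-x\in Y\cup2Y\cup\dots\cup rY.$$
Then $G$ is vertex-transitive and satisfies (1). It is strongly connected because $Y$ generates the finite group $\mathbb Z_q$. It contains a cycle, so $q>r$.

Let $x_1,\dots,x_r$ be vertices. We construct $u_1,\dots,u_r$ such that $x_i-u_j\in Y\cup\dots\cup jY$ for all $i\le j$. Choose $u_1\in x_1-Y$. Given $u_j$, write $x_{j+1}-u_j=y-y'$ with $y,y'\in Y$, and put $u_{j+1}=u_j-y'$. Then $x_{j+1}-u_{j+1}=y$, and each earlier difference increases by $y'$, as required.

Thus $u_r$ is a common in-neighbour of $x_1,\dots,x_r$. The map $x\mapsto-x$ reverses all arcs, so common out-neighbours exist too. ∎

## 3. Proof of Theorem 1

Take $G$ from Lemma 6 with $r=2d$. Form $H$ by replacing each vertex $g$ with an independent set $X_g$ of size $2d$, and putting $X_g\Rightarrow X_{g'}$ for every arc $gg'$ of $G$. Write $X=V(H)$. Then $H$ is vertex-transitive and has the following properties.

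- **(H1)** Every cycle of $H$ has more than $2d$ vertices.
- **(H2)** Every set of at most $2d$ vertices has at least $2d$ common in-neighbours.
- **(H3)** $H$ is $2d$-strong.

The first two follow directly from Lemma 6. For (H3), deleting fewer than $2d$ vertices leaves every $X_g$ nonempty. Every walk of positive length in $G$ therefore lifts to the remaining digraph, with any prescribed surviving ends.

**Construction.** For each ordered pair $(S,T)$ of $d$-subsets of $X$ with $S\Rightarrow T$ in $H$, create a new vertex $w_{S,T}$ with
$$N^-(w_{S,T})=S,\qquad N^+(w_{S,T})=T.$$
Let $W$ be the set of new vertices. The digraph $D$ has vertex set $X\cup W$ and only these new arcs. The arcs of $H$ are not included.

**Cycles.** The digraph $D$ is bipartite with classes $X$ and $W$. If $x\to w\to y$ in $D$ with $w\in W$, then $xy$ is an arc of $H$. By (H1), every cycle of $D$ has more than $2d$ vertices in $X$, and hence has length more than $4d$.

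**Connectivity.** Let $xy$ be an arc of $H$, with $x\in X_g$ and $y\in X_{g'}$. Any $d$-sets with $x\in S\subseteq X_g$ and $y\in T\subseteq X_{g'}$ give a path $x\to w_{S,T}\to y$. There are $\binom{2d-1}{d-1}^2\ge d$ such paths, with distinct middle vertices.

Delete a set $Q$ of fewer than $d$ vertices from $D$. Every arc of $H-(Q\cap X)$ is still represented by a path of length two. By (H3), $X\setminus Q$ lies in one strong component of $D-Q$. Every surviving vertex of $W$ has an in-neighbour and an out-neighbour in $X\setminus Q$. Hence $D$ is $d$-strong.

**Degrees.** Each vertex of $W$ has in-degree and out-degree $d$. Every automorphism of $H$ extends to $D$, so all vertices of $X$ have the same in-degree, and all have the same out-degree. Both equal $d|W|/|X|$. Hence $D$ is Eulerian.

**No partition.** Suppose that $V(D)$ has a partition into at least two nonempty parts, each inducing minimum semidegree at least $1$. By merging parts, we may assume that there are exactly two, $A$ and $B$.

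Each part contains a cycle, so there are $d$-sets $T_A\subseteq A\cap X$ and $T_B\subseteq B\cap X$. By (H2), the set $T_A\cup T_B$ has at least $2d$ common in-neighbours in $H$. Some $d$ of them lie in the same part. By symmetry, assume that they form a set $S\subseteq A$.

Then $w_{S,T_B}$ is a vertex of $D$. If it lies in $A$, it has no out-neighbour in its part. If it lies in $B$, it has no in-neighbour in its part. This is a contradiction. ∎

To justify the remark after Theorem 1, note that each vertex of $X$ has out-degree at least $\binom{2d-1}{d-1}\binom{2d}{d}\ge2d$, so $|W|\ge2|X|$. For every cycle $C$, the digraph $D-V(C)$ therefore has at least two vertices. By Theorem 1 it has a source or a sink, so it is not strongly connected.

## 4. Sieves

When the subdigraphs need not cover all vertices, a vertex such as $w_{S,T}$ can simply be left out. We need a gadget that forces a single subdigraph to meet many prescribed sets.

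Let $T_1,\dots,T_M$ be $d$-sets of vertices. A *sieve* for this list consists of the following pairwise disjoint sets of vertices.

- **Hubs** $Z_0,\dots,Z_M$, each of size $d$.
- **Layers** $L_1,\dots,L_M$, each of size $d^2$. The layer $L_i$ is divided into $d$ groups of size $d$, one for each $z\in Z_{i-1}$. Each such $z$ sends arcs to all vertices of its own group, and $L_i\Rightarrow Z_i$.
- **Guards.** Each $v\in L_i$ has at least $d$ guards of its own. A guard $u$ of $v$ has $N^+(u)=\{v\}\cup T_i$. We call $uv$ a *side arc*.

The sets $T_i$ contain no layer vertices or guards, but may contain hub vertices. The in-neighbours of the guards will be specified in each application. Whenever a sieve is placed in a digraph, no further arcs are incident with its layers, and no further arcs leave $Z_0,\dots,Z_{M-1}$.

**Lemma 7.** Suppose that a digraph contains a sieve as above.

1. Every subdigraph $F$ with $\delta^0(F)\ge2$ that meets $Z_0$ meets all of $T_1,\dots,T_M$.
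2. Suppose that fewer than $d$ vertices are deleted. Then every surviving vertex of $Z_{i-1}$ can reach every surviving vertex of $Z_i$. Every surviving layer vertex has a surviving guard as an in-neighbour and a surviving hub vertex as an out-neighbour.

*Proof.* (1) All out-neighbours of $Z_{i-1}$ lie in $L_i$, and all out-neighbours of $L_i$ lie in $Z_i$. By induction, $F$ meets every layer.

Let $v\in L_i\cap V(F)$. Exactly one in-neighbour of $v$ is not a guard, so $F$ contains a guard $u$ of $v$. Exactly one out-neighbour of $u$ lies outside $T_i$, so $F$ meets $T_i$.

(2) Every hub, every group, and the set of guards of every layer vertex has at least $d$ elements. Each of these sets therefore keeps a vertex, and the claims follow. ∎

## 5. Proof of Theorem 2

Take $G$ from Lemma 6 with $r=2d$. For each $g\in V(G)$, take three $d$-sets $I_g,J_g,O_g$, all disjoint. Put $I=\bigcup_gI_g$ and $O=\bigcup_gO_g$. For $T\subseteq I\cup O$, let $\pi(T)$ be the set of all $g$ such that $T$ meets $I_g\cup O_g$.

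**Construction.** For each $g$ we add two gadgets. Their hubs other than $I_g,J_g,O_g$, their layers and their guards are all new.

*The forward sieve* is a sieve for the list of all $d$-subsets of $I$, with first hub $I_g$ and last hub $J_g$. Let $v$ lie in the layer belonging to a set $T$. For every common in-neighbour $p$ of $\{g\}\cup\pi(T)$ in $G$, give $v$ exactly $d$ guards $u$ with
$$N^-(u)=O_p,\qquad N^+(u)=\{v\}\cup T.$$
At least one such $p$ exists, since $|\{g\}\cup\pi(T)|\le d+1\le r$.

*The backward sieve* is obtained by reversing all arcs of a sieve for the list of all $d$-subsets of $O$, with first hub $O_g$ and last hub $J_g$. It therefore runs from $J_g$ to $O_g$. Let $v$ lie in the layer belonging to $T$. For every common out-neighbour $p$ of $\{g\}\cup\pi(T)$ in $G$, give $v$ exactly $d$ guards $u$ with
$$N^-(u)=\{v\}\cup T,\qquad N^+(u)=I_p.$$

Call the resulting digraph $D$. The hubs and layers of the two sieves of $g$ form the *block* of $g$. Each block is acyclic. There are no arcs between different blocks and no arcs between guards. By construction:

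$(*)$ If $x\to u\to y$, where $u$ is a guard, $x$ is in the block of $g$ and $y$ is in the block of $g'$, then $gg'$ is an arc of $G$.

**Claim A.** $D$ is $d$-strong.

Delete fewer than $d$ vertices. Let $pg$ be an arc of $G$. Taking $T=I_g$ in the forward sieve of $g$ gives at least $d$ guards $u$ with $O_p\Rightarrow u\Rightarrow I_g$. Hence every surviving vertex of $O_p$ reaches every surviving vertex of $I_g$.

Combine this with Lemma 7(2), its reversed form, and the strong connectivity of $G$. It follows that all surviving hub vertices lie in one strong component. Every guard has $d$ in-neighbours and $d$ out-neighbours among the hub vertices, so all surviving guards lie in this component. By Lemma 7(2) and its reversed form, so do all surviving layer vertices.

**Claim B.** Every cycle contains at least $d$ vertices of $I$ or at least $d$ vertices of $O$.

A cycle contains a guard, because the blocks are acyclic. By $(*)$, a cycle with $j$ guards gives a closed walk of length $j$ in $G$. Thus $j>2d$, and the cycle has at least $d$ forward guards or at least $d$ backward guards. Each forward guard is immediately preceded on the cycle by a vertex of $O$. Each backward guard is immediately followed by a vertex of $I$. The claim follows.

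**Claim C.** Every subdigraph $F$ with $\delta^0(F)\ge2$ misses at most $d-1$ vertices of $I$ and at most $d-1$ vertices of $O$.

Delete from $F$ all side arcs of forward sieves. Each vertex loses at most one outgoing arc, so a cycle remains. This cycle contains a guard. Every remaining arc that leaves a guard, of either kind, ends in $I$. Hence $F$ meets some $I_g$.

By Lemma 7(1), $F$ meets every $d$-subset of $I$, so it misses at most $d-1$ vertices of $I$. The same argument with all arcs reversed proves the statement for $O$.

By Claims B and C, every cycle meets every such $F$. Finally, $d$ such subdigraphs together miss at most $d(d-1)$ vertices of $I$, while $|I|=d|V(G)|>2d^2$. They therefore have a common vertex. ∎

**Proof of Corollary 3.** Statement 1 follows from Theorem 1. For statement 2, if some $k_i\ge2$, then Theorem 2 gives a counterexample, because each of the other subdigraphs would contain a cycle. If all $k_i=1$, then $t$ disjoint cycles suffice, and these exist when the minimum out-degree is large enough [15]. The counterexamples have large connectivity and exclude even the semidegree conclusions, so all the stated variants follow. ∎

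## 6. Proof of Theorem 4

Put $\rho=t/(t-1)$, so that $1<\rho\le2$.

**Upper bound.** Let $D$ have at most $n$ vertices and $\delta^0(D)\ge d$. For every vertex, fix a set of $d$ in-neighbours and a set of $d$ out-neighbours. Colour the vertices independently and uniformly with $t$ colours. The probability that some colour occurs fewer than $k$ times in some fixed set is at most
$$2nt\sum_{i<k}\binom di t^{-i}(1-1/t)^{d-i}\le2ntk\,d^k\rho^{-d}.$$
This is less than $1$ for $d=\lceil\log_\rho n+C\log\log n\rceil$, when $C=C(k,t)$ and $n$ are large enough. A colouring with no such failure gives the required partition.

**Lower bound.** Let $d\ge4$, and let $X$ be a set of $N=d^2$ vertices. We first choose $d$-subsets of $X$ at random, as in Erdős's construction of hypergraphs that are not $2$-colourable [5].

A uniformly random $d$-subset avoids a given set of size at most $N/t$ with probability at least
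$$\left(1-\frac1t-\frac dN\right)^d\ge\rho^{-d}\left(1-\frac2d\right)^d\ge\frac{\rho^{-d}}{16}.$$
Choose $M=\lceil16N\rho^d\rceil$ such subsets independently. The expected number of sets of size at most $N/t$ that meet all of them is at most $2^Ne^{-N}<1$. We can therefore fix $d$-sets $T_1,\dots,T_M\subseteq X$ such that every subset of $X$ meeting all of them has more than $N/t$ elements.

Add a sieve for $T_1,\dots,T_M$ on new vertices, with exactly $d$ guards per layer vertex. Add the arcs $X\Rightarrow Z_0$ and $Z_M\Rightarrow X$, and all arcs from $Z_M$ to the guards. The resulting digraph $D$ has $\delta^0(D)\ge d$, and its order is
$$N+(M+1)d+Md^2+Md^3=O(d^5\rho^d).$$

Let $F$ be a subdigraph with $\delta^0(F)\ge2$. After its side arcs are deleted, $F$ still contains a cycle. The digraph $D-X$ without its side arcs is acyclic, so $F$ meets $X$. All out-neighbours of $X$ lie in $Z_0$, so $F$ meets $Z_0$. By Lemma 7(1), $F$ meets every $T_i$, and hence contains more than $N/t$ vertices of $X$.

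Thus $D$ does not even have $t$ disjoint subdigraphs of minimum semidegree at least $2$. Taking $d$ as large as possible subject to $|V(D)|\le n$ gives $s_{k,t}(n)\ge\log_\rho n-O(\log\log n)$. ∎

## 7. Proof of Theorem 5

### The construction

We exclude small $2$-strong parts by using vertices that can be entered only through a single vertex. This is in the spirit of Mader's digraphs of large degree without highly connected subdigraphs [11].

Take the following disjoint sets, with indices in $\{1,\dots,d\}$:

- $Z=\{z_1,\dots,z_d\}$ and $Z'=\{z'_1,\dots,z'_d\}$;
- $d$-sets $U_i,U'_i,A_i,B_i$ for each $i$;
- $W=\{w_{ij}:1\le i,j\le d\}$.

There are $5d^2+2d$ vertices in total. Write $U,U',A,B$ for the corresponding unions, and put $R=U\cup U'\cup A\cup B$. The arcs of $D$ are:

1. for each $i$, the arcs of a path $P_i$ that starts at $z_i$, visits all of $A_i$, then visits all of $B_i$, and ends at $z'_i$;
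2. $z_i\Rightarrow U_i$ and $U'_i\Rightarrow z'_i$ for each $i$;
3. $Z'\Rightarrow R$ and $R\Rightarrow Z$;
4. $B_i\Rightarrow w_{ij}\Rightarrow A_j$ for all $i,j$.

Reversing all arcs gives an isomorphic digraph. The isomorphism exchanges $Z$ with $Z'$, $U$ with $U'$, and $A$ with $B$.

**$D$ is $d$-strong.** Delete fewer than $d$ vertices. Each surviving $z_i$ reaches all surviving vertices of $Z$ through $U_i$. Symmetrically, the surviving vertices of $Z'$ reach one another. Some path $P_i$ survives entirely, and $Z'$ reaches $Z$ through $R$. So the surviving vertices of $Z\cup Z'$ lie in one strong component. By (3), this component contains all surviving vertices of $R$. By (4), it then contains all surviving vertices of $W$.

**Every $2$-strong subdigraph $F$ meets both $Z$ and $Z'$.** Suppose that $F$ avoids $Z'$. We exclude the other vertices in turn.

- Each vertex of $U\cup U'\cup B$ has at most one in-neighbour outside $Z'$, so $F$ avoids these sets.
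- All in-neighbours of $W$ lie in $B$, so $F$ avoids $W$.
- Each vertex of $A$ has only one in-neighbour outside $Z'\cup W$, so $F$ avoids $A$.
- All in-neighbours of $Z$ lie in $R$, so $F$ avoids $Z$.

No vertex remains, a contradiction. By symmetry, $F$ also meets $Z$.

**Every $2$-strong subdigraph $F$ contains some $A_i$ and some $B_j$.** Take a shortest path in $F$ from $Z$ to $Z'$, and let $z_i$ be its first vertex. The path does not return to $Z$. It therefore avoids $U$, all of whose out-neighbours lie in $Z$. Its second vertex is thus the first vertex of $A_i$ on $P_i$. The only out-neighbour outside $Z$ of a vertex of $A_i$ is its successor on $P_i$, so the path contains all of $A_i$. Symmetrically, if the path ends at $z'_j$, it contains all of $B_j$.

Now suppose that $V(D)$ is partitioned into two or more $2$-strong parts. One part contains some $B_i$, and a different part contains some $A_j$. Then no part contains both an in-neighbour and an out-neighbour of $w_{ij}$, a contradiction.

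This proves the first assertion of Theorem 5, and hence $c_{k,t}(n)=\Omega(\sqrt n)$.

### The upper bound

As in [9], we join dominating sets by short paths.

**Lemma 8.** Let $D$ be $d$-strong with at most $n$ vertices, where $d\ge6k\log n$. Then $D$ has an induced $k$-strong subdigraph on at most $36k^3(n/d)^2\log n$ vertices.

*Proof.* Put each vertex in a set $R$ independently with probability $p=6k(\log n)/d$. Each in-neighbourhood and each out-neighbourhood contains $k$ disjoint sets of size $\lfloor d/k\rfloor\ge d/(2k)$. The set $R$ misses any one of these with probability at most $n^{-3}$. The probability that it misses at least one is at most $2k/n^2<1/2$.

By Markov's inequality, $|R|\le2pn$ with probability at least $1/2$. We can therefore fix $R$ such that $|R|\le2pn$ and every vertex has at least $k$ in-neighbours and $k$ out-neighbours in $R$. In particular, $|R|>k$.

Fix a $k$-set $K\subseteq R$. For every pair of distinct vertices $(x,y)\in(R\times K)\cup(K\times R)$, Menger's theorem gives $d$ internally disjoint paths from $x$ to $y$. Keep the $k$ shortest, which together have at most $kn/d$ internal vertices. Let $S$ consist of $R$ and the vertices of all kept paths. Then
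$$|S|\le|R|\left(1+\frac{2k^2n}{d}\right)\le36k^3(n/d)^2\log n.$$

Delete fewer than $k$ vertices from $D[S]$. Some $z\in K$ survives. Every surviving vertex of $R$ still has paths to and from $z$. Every other surviving vertex has a surviving in-neighbour and a surviving out-neighbour in $R$. Hence $D[S]$ is $k$-strong. ∎

Now let $D$ be $d$-strong with at most $n$ vertices, where $d\ge Cn^{2/3}(\log n)^{1/3}$ and $C=C(k,t)$ is large. Apply Lemma 8 with connectivity $\lceil d/2\rceil$ a total of $t-1$ times, deleting the subdigraph found each time. The number of deleted vertices is at most
$$144\,tk^3(n/d)^2\log n\le d/2.$$
So the remaining digraph is $\lceil d/2\rceil$-strong at every step, and each application is valid. The final remainder is $k$-strong and serves as the last part. This completes the proof of Theorem 5. ∎

## 8. Remaining questions

Our constructions use the in-degree and out-degree requirements together. They do not settle the problem of Stiebitz and Alon [1, 4], which asks for a partition with large minimum out-degree only. Theorems 1 and 2 show that a positive answer to that problem cannot extend to semidegree, even for highly connected digraphs.

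Theorem 5 leaves open the exact growth of $c_{k,t}(n)$. For $k=1$ our examples rely on Haight's theorem, and we do not know the order of growth of either threshold.
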